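\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}

\title{A proof of the local fractional total coloring conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the local fractional total coloring conjecture of Kelly and Postle: every graph has a random total matching which contains each vertex $v$ with probability at least $1/(d_v+2)$ and each edge $uv$ with probability at least $1/(\max\{d_u,d_v\}+2)$. This localizes a theorem of Kilakos and Reed. We also obtain a partial result on the local fractional version of Reed's conjecture.
\end{abstract}

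\section{Introduction}

Many bounds in combinatorics depend on one global parameter, such as the clique number or the maximum degree. To localize such a bound, one lets each vertex or edge contribute according to the value which the parameter takes at that vertex or edge. Brada\v{c}~\cite{bradac} and Malec and Tompkins~\cite{MT} did this for Tur\'an's theorem, and Malec and Tompkins developed the idea for paths, set systems and perfect graphs. In this paper we apply it to total coloring.

All graphs are finite and simple. The degree of a vertex $v$ is denoted by $d_v$, its open and closed neighborhoods by $N(v)$ and $N[v]$, and the maximum degree by $\Delta$. The \emph{elements} of a graph $G$ are its vertices and edges. A \emph{total matching} is the union of a matching and an independent set of vertices not covered by that matching. For a nonnegative weight function $w$ on the elements, let $\tau(G,w)$ be the largest weight of a total matching.

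The total coloring conjecture of Behzad~\cite{behzad} and Vizing~\cite{vizing} states that the elements of any graph can be partitioned into $\Delta+2$ total matchings. Kilakos and Reed~\cite{KR} proved its fractional relaxation, which by linear programming duality says that for every $w$,
\begin{equation}\label{KR}
\frac{1}{\Delta+2}\sum_{x\in V(G)\cup E(G)} w(x)\le \tau(G,w).
\end{equation}
A single vertex of large degree weakens every term of this bound. We therefore replace $\Delta$ by the largest degree occurring in the element $x$, that is,
\[
D(v)=d_v \quad\mbox{for } v\in V(G), \qquad D(uv)=\max\{d_u,d_v\}\quad\mbox{for } uv\in E(G).
\]

\begin{theorem}\label{main}
Every graph $G$ has a random total matching which contains each element $x$ with probability at least $1/(D(x)+2)$. Consequently, for every nonnegative weight function $w$,
\begin{equation}\label{local}
\sum_{x\in V(G)\cup E(G)} \frac{w(x)}{D(x)+2}\le \tau(G,w).
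\end{equation}
\end{theorem}

Theorem~\ref{main} is the local fractional total coloring conjecture of Kelly and Postle~\cite{KP}, and we prove it in Section~\ref{total}. It is one of four conjectures with which they introduced fractional coloring with local demands. They proved the corresponding statement for edges alone, with probability $1/(D(e)+1)$. Their conjecture on triangle-free graphs was proved by Martinsson and Steiner~\cite{MS}; for the one on $K_r$-free graphs see Davies, Dhawan, Methuku, Nguyen and Seo~\cite{DDMNS}. Since $D(x)\le\Delta$, inequality~\eqref{local} implies~\eqref{KR}. When $w=1$ and $G$ is $K_{2n}$ or $K_{n,n}$, both sides of~\eqref{local} equal $n$, so the constant $2$ is best possible.

Like Kilakos and Reed, we first choose an independent set and then find the edges through Edmonds' matching polytope theorem, on which the result of Kelly and Postle for edges also rests. The localized LYM-inequality in~\cite{MT} is proved by averaging local weights over all orderings of the ground set, and we average over all orderings of the vertices. Each ordering produces a maximal independent set, and each vertex of this set receives a weight determined by its degree and by the number of vertices it eliminates. These weights give Edmonds' odd set constraints by a direct count. In particular we do not use~\eqref{KR}, and we obtain a short proof of it along the way.

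We next consider the fourth conjecture in~\cite{KP}, which concerns independent sets in arbitrary graphs. Let $\alpha(G,w)$ be the largest weight of an independent set, and let
\[
c(v)=\max\{r:\mbox{$v$ belongs to a clique of $G$ with $r$ vertices}\}.
\]
Perfect graphs satisfy $\sum_v w(v)/c(v)\le\alpha(G,w)$; see~\cite{KP} and~\cite[Theorem~6]{MT}. All graphs satisfy the weighted Caro--Wei bound $\sum_v w(v)/(d_v+1)\le\alpha(G,w)$ of Sakai, Togasaki and Yamazaki~\cite{STY}. As a local fractional version of Reed's conjecture~\cite{reed}, Kelly and Postle conjectured that the last denominator can be lowered to $(1-\varepsilon)(d_v+1)+\varepsilon c(v)$ with $\varepsilon=1/2$. We do not settle this conjecture, but we prove the bound with $\varepsilon=1/3$.

\begin{theorem}\label{reed}
For every graph $G$ and every nonnegative weight function $w$ on $V(G)$,
\[
\sum_{v\in V(G)}\frac{3w(v)}{2d_v+2+c(v)}\le\alpha(G,w).
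\]
\end{theorem}

Equality holds for cliques with constant weights. We know of no earlier bound of this form, for all graphs and all weights, with any fixed $\varepsilon>0$. Theorem~\ref{reed} is proved in Section~\ref{independent}, where we also record two consequences of Theorem~\ref{main}.

\section{Proof of the localized total coloring theorem}\label{total}

We partition $V(G)$ at random as follows. While some vertex remains, choose a remaining vertex uniformly at random and call it a \emph{center}. Its \emph{cell} consists of itself and its remaining neighbors. Delete the cell and repeat. The centers form the usual random greedy independent set, and the cells are the clusters of the pivot algorithm of Ailon, Charikar and Newman~\cite{ACN}.

Let $n_v$ be the size of the cell of $v$ if $v$ is a center, and let $n_v=0$ otherwise. Set
\[
a_v=\frac{1}{d_v+2},\qquad p_v=\frac{n_v}{d_v+1}.
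\]
Thus $0\le p_v\le 1$ and $a_vn_v=(1-a_v)p_v$, and $p_up_v=0$ for every edge $uv$.

\begin{proof}[Proof of Theorem~\ref{main}]
An isolated vertex can be added to any total matching, so assume there are none. We use two lemmas which are proved below. Lemma~\ref{moments} shows that $\E n_v=1$ for every $v$. Lemma~\ref{weights} provides nonnegative edge weights $h(e)$, depending on the random cells and centers, such that for every vertex $u$ and every edge $uv$,
\begin{gather}
a_un_u+\sum_{e\ni u}h(e)\le 1, \label{degree}\\
h(uv)\le \frac{1-p_u-p_v}{2}\left(\frac1{d_u}+\frac1{d_v}\right)+\frac{p_ua_u}{d_u}+\frac{p_va_v}{d_v}, \label{cap}\\
\E h(uv)\ge \frac{1}{D(uv)+2}. \label{mean}
\end{gather}

Fix an outcome of the random process. We claim that every set $S$ of $m\ge3$ vertices satisfies
\begin{equation}\label{odd}
\sum_{e\subseteq S}h(e)\le\frac{m-1}{2}.
\end{equation}
Since $(1-2a_v)/d_v=a_v$, inequality~\eqref{cap} can be written as
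\[
2h(uv)\le\frac{1-p_v}{d_u}+\frac{1-p_u}{d_v}-p_ua_u-p_va_v.
\]
For $v\in S$ let $s_v=\abs{N(v)\cap S}$ and $P_v=\sum_{z\in N(v)\cap S}p_z$, so that $P_v\le s_v\le m-1$. Summing over the edges in $S$ gives
\[
m-2\sum_{e\subseteq S}h(e)\ge\sum_{v\in S}X_v,\qquad\mbox{where } X_v=1-\frac{s_v-P_v}{d_v}+s_vp_va_v.
\]
We estimate $X_v$ for three kinds of vertices in $S$.
\begin{enumerate}
\item If $v$ is not a center and has a neighbor outside $S$, then $d_v\ge s_v+1$. Hence $X_v\ge(1+P_v)/(s_v+1)$, and $mX_v\ge 1+P_v$.
\item If $v$ is not a center and $N(v)\subseteq S$, then $X_v=P_v/s_v$, and $mX_v\ge P_v$. Note that the center of the cell containing $v$ lies in $S$.
\item If $v$ is a center, let $k_v-1$ be the number of vertices of the second kind in its cell. We have $P_v=0$, $m\ge k_v$ and $p_v\ge k_v/(d_v+1)$. Therefore
\[
mX_v+s_vp_v\ge k_v\left(1-\frac{s_v}{d_v}+\frac{s_v(ma_v+1)}{d_v+1}\right)
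=k_v\left(1+\frac{s_v}{d_v+1}\Bigl(ma_v-\frac1{d_v}\Bigr)\right)\ge k_v,
\]
because $ma_v\ge 3/(d_v+2)\ge1/d_v$.
\end{enumerate}
The sum of $P_v$ over the first two kinds equals the sum of $s_vp_v$ over the third. When the estimates are added these terms cancel, and the remaining terms on the right count every vertex of $S$ once. Thus $m\sum_vX_v\ge m$, which proves~\eqref{odd}.

Edmonds' theorem~\cite{edmonds} states that a nonnegative edge weighting is a convex combination of matchings if it has sum at most $1$ at each vertex and satisfies~\eqref{odd} for all $S$ of odd size at least $3$. So we may choose a random matching $M$ which contains each edge $e$ with probability $h(e)$. Let $T$ consist of $M$ and all centers not covered by $M$. This is a total matching, and by~\eqref{degree} it contains each vertex $v$ with probability at least $a_vn_v$. Now average over the outcomes of the process. Then $v\in T$ with probability at least $a_v\E n_v=1/(d_v+2)$, and the bound for edges is~\eqref{mean}. Taking the expected weight of $T$ gives~\eqref{local}.
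\end{proof}

\begin{lemma}\label{moments}
In any graph, $\E n_v=1$ for every vertex $v$, and for distinct vertices $v$ and $z$,
\[
\E(n_vn_z)\le\frac{2(d_v+1)}{d_v+2}.
\]
\end{lemma}

\begin{proof}
We use induction on the number of vertices and condition on the first center $x$. Given $x\notin N[v]$, the mean of $n_v$ is $1$ by induction. Given $x\in N[v]$, we have $n_v=d_v+1$ with probability $1/(d_v+1)$ and $n_v=0$ otherwise. Hence $\E n_v=1$.

If $v$ and $z$ are adjacent, then $n_vn_z=0$. Suppose they are nonadjacent and have $k$ common neighbors. Since $k\le d_v$, it suffices to show that $\E(n_vn_z)\le1+k/(k+2)$. Let $U=N[v]\cup N[z]$. Given $x\notin U$, this bound holds by induction, as it is increasing in $k$. By the first part, the conditional mean of $n_vn_z$ is $d_v+1$ if $x=v$ and $d_z+1$ if $x=z$. It is $0$ for every other $x\in U$. So given $x\in U$, the mean is
\[
\frac{d_v+d_z+2}{\abs U}=1+\frac{k}{\abs U}\le1+\frac{k}{k+2}.\qedhere
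\]
\end{proof}

If $G$ is $d$-regular, then $h(uv)=(1-a_un_u-a_vn_v)/d$ satisfies~\eqref{degree}, and it satisfies~\eqref{cap} and~\eqref{mean} with equality. Every graph is a subgraph of a regular graph with the same maximum degree, so~\eqref{KR} is already proved.

When $d_v<d_u$, the same formula with $d=d_u$ has too small a mean, because $v$ takes too much weight from the edge $uv$. We repair this in two ways. First, $v$ has spare capacity, so it can take less. If this is not enough, then $u$ passes to $uv$ some of the weight which its other edges leave unused.

\begin{lemma}\label{weights}
If $G$ has no isolated vertices, then there are nonnegative random edge weights $h$, determined by the numbers $n_v$, which satisfy~\eqref{degree}, \eqref{cap} and~\eqref{mean}.
\end{lemma}

\begin{proof}
Fix a vertex $u$ and write $d=d_u$ and $a=a_u$. We define $h(uv)$ for the neighbors $v$ with $d_v\le d$. All auxiliary quantities depend on $u$. For $z\in N(u)$ with $d_z\le d$, set
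\[
\delta_z=\max\left\{0,\ a_z-a-\frac{d-d_z}{d_z(d_z+1)(d_z+2)}\right\},\qquad r_z=(a+\delta_z)n_z.
\]
For $z\in N(u)$ with $d_z>d$, set
\[
\delta_z=0,\qquad \theta_z=1-\frac d{d_z},\qquad r_z=a(1-\theta_z)n_z+\frac65a\theta_z.
\]
In both cases let $m_z=a+\delta_z$. The variable $r_z$ measures the weight left unused by the edge $uz$.

Call a neighbor $v$ \emph{deficient} if $\delta_v>0$. Equivalently, $d_v<d$ and $d+2<d_v(d_v+1)$, which forces $d_v\ge2$ and $d\ge3$. For such $v$ put $\rho_v=d_v/(d_v+2)$ and $\kappa_v=(d-d_v)/(2d_v)$. By the calculation in Lemma~\ref{numerical} below, there is a number $F_v\ge0$ such that
\begin{equation}\label{numbers}
\delta_v\le\frac{(d-1)a}{5},\qquad F_v\le\delta_v+\frac{4a}5,\qquad \rho_vF_v-\frac{3F_v^2}{4\kappa_v}\ge\delta_v.
\end{equation}
Define
\[
M_v=\sum_{z\in N(u)\setminus\{v\}}m_z,\qquad W_v=\frac{F_v}{M_v}\sum_{z\in N(u)\setminus\{v\}}r_z,\qquad t_v=(1-p_u-p_v)\min\{\kappa_v,W_v\}.
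\]
For all other neighbors $v$ put $F_v=W_v=t_v=0$. Finally, for $d_v\le d$ let
\begin{equation}\label{defh}
h(uv)=\frac{1-an_u-r_v+t_v}{d}.
\end{equation}
If $d_v=d$, then both ends give the same value $(1-an_u-an_v)/d$. Also $h(uv)\ge0$, since $r_v\le a_vn_v$ and $n_un_v=0$. We check the three required properties.

\begin{enumerate}
\item For~\eqref{cap}, let $j=d_v\le d$ and $\varphi=1-p_u-p_v$. By the definitions,
\[
r_v\ge a_vn_v-p_va_v\frac{d-j}{j},\qquad t_v\le\varphi\,\frac{d-j}{2j},\qquad 1-an_u-a_vn_v=\varphi+p_ua+p_va_v.
\]
Hence $d\,h(uv)\le\varphi(d+j)/(2j)+p_ua+p_va_vd/j$, which is~\eqref{cap}. As $u$ was arbitrary, \eqref{cap} holds for every edge of $G$.

\item For~\eqref{degree}, we first show that every $z\in N(u)$ satisfies
\begin{equation}\label{release}
d\,h(uz)\le1-an_u-(1-p_u)r_z+t_z.
\end{equation}
If $d_z\le d$, this is~\eqref{defh}, since $p_ur_z=0$. Suppose $d_z>d$ and write $\theta=\theta_z$. From~\eqref{cap} and $p_up_z=0$ we get
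\[
d\,h(uz)\le p_ua+(1-p_u)B,\qquad\mbox{where } B=(1-p_z)(1-\theta/2)+p_za_z(1-\theta).
\]
As $1-an_u=p_ua+(1-p_u)$, it suffices to prove that $B+r_z\le1$. This expression is an affine function of $p_z\in[0,1]$. At $p_z=0$ it equals $1-\theta/2+6a\theta/5$, which is at most $1$ since $a\le1/3$. At $p_z=1$ it equals
\[
ad+(a+a_z)(1-\theta)+\frac65a\theta\le ad+2a=1.
\]
This proves~\eqref{release}.

Let $\Lambda=\sum_{z\in N(u)}\delta_z$. By~\eqref{numbers}, for every $z\in N(u)$ and every deficient $v$,
\[
\sum_{y\in N(u)\setminus\{z\}}F_y\le\Lambda+\frac45(d-1)a\le\Lambda+(d-1)a-\delta_v=M_v.
\]
So the coefficient of each $r_z$ in $\sum_vW_v$ is at most $1$, and therefore $\sum_vt_v\le(1-p_u)\sum_zr_z$. Summing~\eqref{release} over $z\in N(u)$ now gives~\eqref{degree}.

\item For~\eqref{mean}, Lemma~\ref{moments} and~\eqref{defh} give $\E h(uv)=a+(\E t_v-\delta_v)/d$. So we must show that $\E t_v\ge\delta_v$ when $v$ is deficient. Again write $j=d_v$ and $\varphi=1-p_u-p_v$. For every $z\in N(u)$ we have
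\[
r_z=b_zn_z+\frac65(m_z-b_z),
\]
where $b_z=m_z$ if $d_z\le d$, and $b_z=ad/d_z$ otherwise. In both cases $0\le b_z\le m_z$ and $b_z(d_z+1)\le1-a$.

Let $z\in N(u)\setminus\{v\}$. Since $p_un_z=0$, Lemma~\ref{moments} gives $\E(\varphi n_z)\ge1-2/(j+2)=\rho_v$. Moreover,
\[
\E\varphi\ge1-\frac1{j+2}-\frac1{j+1}=\rho_v\left(1-\frac1{j(j+1)}\right)\ge\frac56\rho_v.
\]
Hence $\E(\varphi r_z)\ge\rho_vm_z$, and so $\E(\varphi W_v)\ge\rho_vF_v$.

Next we bound $\E W_v^2$. For distinct $y,z\in N(u)$, Lemma~\ref{moments} gives $\E(n_yn_z)\le2$, and expanding the product shows that $\E(r_yr_z)\le2m_ym_z$. Since $\E n_z^2\le d_z+1$, we also have
\[
\E r_z^2\le(1-a)b_z+\frac{12}5m_z(m_z-b_z)\le(1-a)m_z.
\]
The last step uses that $m_z=a\le1/5$ whenever $b_z\ne m_z$. With sums over $N(u)\setminus\{v\}$, we have $M_v\ge(d-1)a$ and $\sum m_z^2\ge M_v^2/(d-1)$. Thus
\[
\E\Bigl(\sum r_z\Bigr)^2\le(1-a)M_v+2M_v^2-2\sum m_z^2\le\left(\frac{d+1}{d-1}+2-\frac2{d-1}\right)M_v^2=3M_v^2,
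\]
that is, $\E W_v^2\le3F_v^2$. Finally, $\min\{\kappa,W\}\ge W-W^2/(4\kappa)$ for $\kappa>0$, and $0\le\varphi\le1$. By~\eqref{numbers},
\[
\E t_v\ge\E(\varphi W_v)-\frac{\E W_v^2}{4\kappa_v}\ge\rho_vF_v-\frac{3F_v^2}{4\kappa_v}\ge\delta_v.\qedhere
\]
\end{enumerate}
\end{proof}

It remains to justify~\eqref{numbers}.

\begin{lemma}\label{numerical}
Let $2\le j<d$ be integers with $d+2<j(j+1)$, and set
\[
a=\frac1{d+2},\qquad \rho=\frac j{j+2},\qquad\kappa=\frac{d-j}{2j},\qquad \delta=\frac1{j+2}-a-\frac{d-j}{j(j+1)(j+2)}.
\]
Then $\delta\le(d-1)a/5$, and some $F$ with $0\le F\le\delta+4a/5$ satisfies $\rho F-3F^2/(4\kappa)\ge\delta$.
\end{lemma}

\begin{proof}
Let $\gamma=(d+2)/(j(j+1))$, so that $1/j<\gamma<1$ and
\[
\delta=\frac{a(d-j)(1-\gamma)}{j+2}.
\]
The first claim follows from $(1-\gamma)/(j+2)\le(j-1)/(j(j+2))\le1/5$.

Put $q=\delta/(\kappa\rho^2)=2a(1-\gamma)/\rho$ and $F=\delta(1+2q)/\rho$. Since $d\ge j+1$,
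\[
q\le\frac{2(j+2)(j^2-3)}{j^2(j+1)(j+3)}\le\frac3{10}.
\]
Indeed, the last inequality says that $j^2(3j^2-8j-31)+60j+120\ge0$. The left side equals $100$, $48$ and $120$ for $j=2,3,4$, and $3j^2-8j-31>0$ for $j\ge5$. It follows that
\[
\rho F-\frac{3F^2}{4\kappa}=\delta+\delta q\left(2-\frac34(1+2q)^2\right)\ge\delta.
\]

To bound $F$, write
\begin{equation}\label{excess}
\frac{F-\delta}{a}=\frac{2(d-j)(1-\gamma)}{j(j+2)}+\frac{4(j+2)}{j^2}\,a(d-j)(1-\gamma)^2.
\end{equation}
As $d-j<\gamma j(j+1)$, the first term is at most $2\gamma(1-\gamma)\le1/2$. For the second, we have $a(d-j)=1-(j+2)/(d+2)\le1-1/(\gamma j)$, and two applications of the AM--GM inequality give
\[
a(d-j)(1-\gamma)\le\left(1-\frac1{\gamma j}\right)(1-\gamma)\le\left(1-\frac1{\sqrt j}\right)^2\le\frac j{16}.
\]
Together with $1-\gamma\le(j-1)/j$, this bounds the second term of~\eqref{excess} by $(j-1)(j+2)/(4j^2)\le9/32$. Since $1/2+9/32<4/5$, the proof is complete.
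\end{proof}

\section{Results on independent sets and lists}\label{independent}

The proof of Theorem~\ref{reed} compares two random independent sets of maximum weight. It uses two known ideas. The first is that the vertices which can replace a given vertex of a maximum independent set form a clique. This underlies the bound of Fajtlowicz~\cite{fajtlowicz} and the fractional form of Reed's conjecture~\cite[Chapter~21]{MR}. The second is to represent a point of a polytope by a distribution of product form, as Kahn~\cite{kahn} did for matchings.

\begin{proof}[Proof of Theorem~\ref{reed}]
Let $Q$ be the convex hull of the incidence vectors of the independent sets of $G$, and let $f(v)=3/(2d_v+2+c(v))$. It suffices to show that $f\in Q$. Take a counterexample with the fewest vertices, and let $t\in(0,1)$ be maximal such that $\pi=tf\in Q$.

All coordinates of $\pi$ are positive, and $Q$ is closed downwards in the nonnegative orthant. So every facet containing $\pi$ is given by an inequality with nonnegative coefficients, and $f$ violates this inequality. Deleting a vertex does not decrease the other values of $f$, so by minimality all the coefficients are positive. Adding these inequalities, we obtain a positive weight function $w$ whose independent sets of maximum weight are exactly the vertices of the smallest face containing $\pi$. Let $\F$ be the family of these sets.

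Among the distributions on $\F$ with marginals $\pi$, choose one of maximum entropy. It has full support, since $\pi$ lies in the relative interior of the face. By Lagrange multipliers it gives $J\in\F$ probability $\lambda(J)/Z$, where $\lambda(J)=\prod_{v\in J}\lambda_v$ and the numbers $\lambda_v$ and $Z$ are positive. Let $I$ and $J$ be independent samples from this distribution. We will show that
\begin{equation}\label{goal}
\sum_v\pi_v^2\bigl(2d_v+2+c(v)\bigr)\ge\frac32\,\E(\abs I+\abs J).
\end{equation}
The left side is $3t\sum_v\pi_v$ and the right side is $3\sum_v\pi_v$, so this is a contradiction.

The vertices of $I\cap J$ are isolated in $G[I\cup J]$. Exchanging $I$ and $J$ on any other component gives two independent sets of the same total weight, so both are in $\F$. Hence the two sides of such a component have equal weight, and it has at least two vertices. Call a component \emph{small} if it has at most two vertices. Each small component contributes $2$ to $\abs I+\abs J$. By independence,
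\begin{equation}\label{degreepart}
\sum_v\pi_v^2(2d_v+2)=2\,\E\abs{I\cap J}+\E\sum_{uv\in E(G[I\cup J])}\left(\frac{\pi_u}{\pi_v}+\frac{\pi_v}{\pi_u}\right).
\end{equation}

For $x\in J$ and $i\in\{1,2\}$, let $K_i(J,x)$ be the set of $v\in N[x]$ such that $\abs{N[v]\cap J}=i$ and $w(v)=w(N[v]\cap J)$. The union of these two sets is a clique containing $x$. Indeed, adding two nonadjacent members to $J$ and removing their neighbors would increase its weight by at least $w(x)$. Therefore
\begin{align}
\sum_x\pi_x^2c(x)&\ge\E\sum_{x\in J}\pi_x\bigl(\abs{K_1(J,x)}+\abs{K_2(J,x)}\bigr)\notag\\
&=\E\sum_{x\in I\cap J}\abs{K_1(J,x)}+\E\sum_{x\in J}\ \sum_{v\in I\cap K_2(J,x)}\frac{\pi_x}{\pi_v}.\label{cliquepart}
\end{align}
For $A,B\subseteq V(G)$, let $L=L(A,B)$ be the set of $v\notin A\cup B$ such that $A\cup\{v\}$ and $B\cup\{v\}$ both lie in $\F$. If $x\in I\cap J$, then $L(I\setminus\{x\},J\setminus\{x\})\subseteq K_1(J,x)$. So the first term of~\eqref{cliquepart} is at least
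\[
\sum_{A,B}\frac{\lambda(A)\lambda(B)}{Z^2}\,\abs L\sum_{x\in L}\lambda_x^2\ge\sum_{A,B}\frac{\lambda(A)\lambda(B)}{Z^2}\sum_{u,x\in L}\lambda_u\lambda_x,
\]
where we used the Cauchy--Schwarz inequality. A small component consists of some $u\in I$ and $x\in J$, possibly equal, and both lie in $L(I\setminus\{u\},J\setminus\{x\})$. Thus the last sum is at least the expected number of small components.

A component with three vertices is a path $xvx'$, and if $v\in I$, then $v\in K_2(J,x)\cap K_2(J,x')$. By the symmetry between $I$ and $J$, the second term of~\eqref{cliquepart} is at least the expected sum of $(\pi_x+\pi_{x'})/(2\pi_v)$ over all components with three vertices.

Now add these bounds to~\eqref{degreepart} and collect the terms belonging to each component. A small component receives at least $2+1=3$. In a component with three vertices, each edge $xv$ with $x$ a leaf receives $3\pi_x/(2\pi_v)+\pi_v/\pi_x\ge\sqrt6$, so the total exceeds $9/2$. A component with $m\ge4$ vertices receives at least $2(m-1)\ge3m/2$. This proves~\eqref{goal}.
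\end{proof}

We finish by returning to total matchings. Malec and Tompkins~\cite{MT} showed that perfect graphs satisfy $\sum_v1/(c(v)i(v))\le1$, where $i(v)$ is the largest size of an independent set containing $v$. Theorem~\ref{main} gives an analogue in which both sides of~\eqref{KR} are localized.

\begin{corollary}
Let $X$ be any set of elements of a graph. For $x\in X$, let $i(x)$ be the largest size of a total matching $T$ with $x\in T\subseteq X$. Then
\[
\sum_{x\in X}\frac{1}{(D(x)+2)\,i(x)}\le1.
\]
\end{corollary}

\begin{proof}
Let $w=1/i$ on $X$ and $w=0$ elsewhere. If a total matching has $k$ elements in $X$, then each of them has weight at most $1/k$. So $\tau(G,w)\le1$, and~\eqref{local} applies.
\end{proof}

Suppose a graph has a random independent set containing each vertex $x$ with probability at least $1/k_x$, where $k_x$ is a positive integer. Kelly and Postle~\cite[Section~1.1]{KP} showed that from any measurable sets $L(x)\subseteq\mathbb R$ of measure at least $k_x$, one can then choose subsets of measure $1$ which are disjoint for adjacent vertices. Total matchings are the independent sets of the graph joining adjacent or incident elements of $G$, so Theorem~\ref{main} has the following consequence.

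\begin{corollary}
Suppose each element $x$ of a graph is given a measurable set $L(x)\subseteq\mathbb R$ of measure at least $D(x)+2$. Then there are sets $\phi(x)\subseteq L(x)$ of measure $1$ such that adjacent or incident elements receive disjoint sets.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ACN}
Nir Ailon, Moses Charikar, and Alantha Newman.
\newblock Aggregating inconsistent information: ranking and clustering.
\newblock {\em Journal of the ACM}, 55(5), Article 23, 2008.

\bibitem{behzad}
Mehdi Behzad.
\newblock {\em Graphs and their chromatic numbers}.
\newblock PhD thesis, Michigan State University, 1965.

\bibitem{bradac}
Domagoj Brada\v{c}.
\newblock A generalization of Tur\'an's theorem.
\newblock {\em arXiv:2205.08923}, 2022.

\bibitem{DDMNS}
Ewan Davies, Abhishek Dhawan, Abhishek Methuku, Huy Nguyen, and Jaehyeon Seo.
\newblock Fractional colorings of $K_r$-free graphs with local demands.
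\newblock {\em arXiv:2611.04297}, 2026.

\bibitem{edmonds}
Jack Edmonds.
\newblock Maximum matching and a polyhedron with $0,1$-vertices.
\newblock {\em Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem{fajtlowicz}
Siemion Fajtlowicz.
\newblock On the size of independent sets in graphs.
\newblock {\em Congressus Numerantium}, 21:269--274, 1978.

\bibitem{kahn}
Jeff Kahn.
\newblock Asymptotics of the chromatic index for multigraphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 68:233--254, 1996.

\bibitem{KP}
Tom Kelly and Luke Postle.
\newblock Fractional coloring with local demands and applications to degree-sequence bounds on the independence number.
\newblock {\em Journal of Combinatorial Theory, Series B}, 169:298--337, 2024. arXiv:1811.11806.

\bibitem{KR}
Kyriakos Kilakos and Bruce Reed.
\newblock Fractionally colouring total graphs.
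\newblock {\em Combinatorica}, 13:435--440, 1993.

\bibitem{MT}
David Malec and Casey Tompkins.
\newblock Localized versions of extremal problems.
\newblock {\em European Journal of Combinatorics}, 112:103715, 2023.

\bibitem{MS}
Anders Martinsson and Raphael Steiner.
\newblock Local Shearer bound.
\newblock {\em arXiv:2501.00567}, 2025.

\bibitem{MR}
Michael Molloy and Bruce Reed.
\newblock {\em Graph Colouring and the Probabilistic Method}.
\newblock Springer, 2002.

\bibitem{reed}
Bruce Reed.
\newblock $\omega$, $\Delta$, and $\chi$.
\newblock {\em Journal of Graph Theory}, 27:177--212, 1998.

\bibitem{STY}
Shuichi Sakai, Mitsunori Togasaki, and Koichi Yamazaki.
\newblock A note on greedy algorithms for the maximum weighted independent set problem.
\newblock {\em Discrete Applied Mathematics}, 126:313--322, 2003.

\bibitem{vizing}
Vadim~G. Vizing.
\newblock Some unsolved problems in graph theory.
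\newblock {\em Uspekhi Matematicheskikh Nauk}, 23(6):117--134, 1968.

\end{thebibliography}

\end{document}
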